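\documentclass[prd,twocolumn,amsmath,amssymb]{revtex4-1}
\newcommand{\ud}{\mathrm{d}}
\newcommand{\bs}[1]{\boldsymbol{#1}}

\begin{document}

\title{Gravitational Lensing of Gravitational Waves: Net Rotation of the Polarization Plane by an Arbitrary Stationary Lens}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A Schwarzschild lens tilts the polarization plane of a gravitational wave together with its direction, but does not turn the polarization within that plane.
We obtain the net turning angle for an arbitrary weak stationary lens, completely through second order in its field.
It consists of the area swept by the direction of the ray, the energy current that links the ray, a mass--current coupling, and the force transmitted across a half-plane bounded by the ray.
The angle is generically nonzero even for a static lens, and its leading term is given explicitly for every mass and spin multipole.
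It follows that the rotation of distant rays determines a stationary vacuum exterior of given nonzero mass, and that only the Schwarzschild exterior produces none.
The same angle governs wave optics.
For a transparent lens, we derive from the linearized Einstein equations the amplification factors of the two helicities and the measured strain, through second order in the deflection angle.
The result holds to all orders in the product of lens mass and frequency, and at caustics.
\end{abstract}

\maketitle

\section{Introduction}

Gravitational waves (GWs) are deflected, magnified and delayed by the masses they pass, as light is.
Their long wavelength often makes diffraction important, and lensed waveforms are then computed from a scalar diffraction integral \cite{Takahashi}.
An interferometer, however, responds to a tensor, so one also needs to know what the lens does to the polarization.

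Hou, Fan and Zhu \cite{Hou} studied this question for a Schwarzschild lens, in geometric optics and at first order in the deflection angle.
They found that the polarization plane follows the ray.
This changes the antenna pattern functions and introduces apparent vector polarizations.
Their effect is a tilt, which is known once the initial and final directions are known.
What the directions do not fix is the angle $\chi$ through which the polarization turns about the ray.
This net rotation, or gravitational Faraday rotation, is the subject of the present work.

The transport law behind $\chi$ is classical \cite{Skrotskii,Brodutch}, but it has been integrated mainly in special cases.
At first order in the field, moving and rotating matter produces a rotation \cite{Kopeikin,Sereno}, while a static lens produces none \cite{Dyer}.
Second-order terms are known for spinning lenses \cite{Ishihara,Sereno,Jeong} and have been applied to GWs \cite{LiKerr}; see Ref.~\cite{Quadrupole} for an earlier study of a quadrupole lens.
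Lewis, Hall and Challinor \cite{Lewis} found a rotation quadratic in the deflection for cosmological scalar perturbations.
It is of the type known in optics as the Rytov--Vladimirskii phase \cite{Rytov}.
We shall see that the second-order spatial metric contributes at the same order, so the Newtonian refractive index alone gives the wrong answer for an isolated lens.

Beyond geometric optics, polarization has been treated by expansions along single rays \cite{Cusin,LiHouZhao,SpinHall}, which break down at caustics.
It has also been treated in the Born approximation \cite{Peters}, by black hole scattering \cite{BH}, and with potentials derived from amplitudes for a point source of gravity \cite{Falkowski}.
Recent corrections to the diffraction integral itself are formulated for a scalar wave \cite{Scalar}.

Three results are obtained here, and to our knowledge they are new.
The first, Eq.~\eqref{main}, is the complete second-order rotation for a stationary lens of any shape, including rays that cross its matter.
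The second, Eq.~\eqref{multipole}, is the leading rotation due to each multipole moment.
It implies, in the full theory, that the absence of net rotation found in Ref.~\cite{Hou} characterizes the Schwarzschild exterior.
The third, Eqs.~\eqref{Fs} and \eqref{strain}, extends the strain of Ref.~\cite{Hou} to a general transparent lens, to wave optics, and to the next order in the deflection.

The paper is arranged as follows.
Section~\ref{sec-pro} gives an exact expression for $\chi$.
Section~\ref{sec-lens} evaluates it and proves the uniqueness statement.
Section~\ref{sec-mea} derives the strain, and Sec.~\ref{sec-dc} discusses the size and the limits of the results.
Appendix~\ref{sec-app} contains an independent check in the Kerr spacetime.
We set $G=c=1$.
Indices $i,j,\dots$ are spatial and $a,b$ are transverse to the $z$ axis.
The cross product of two transverse vectors stands for its $z$ component.

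\section{The propagation of the polarization}
\label{sec-pro}

Any stationary metric can be written as
\begin{equation}\label{metric}
\ud s^2=-e^{2\Phi}(\ud t-A_i\ud x^i)^2+e^{-2\Phi}\gamma_{ij}\ud x^i\ud x^j .
\end{equation}
Define the gravitomagnetic field $\bs\beta=\frac12e^{2\Phi}\,\mathrm{curl}\,\bs A$, where vector operations refer to $\gamma$.
Two of the exact field equations will be needed \cite{Geroch}:
\begin{gather}
\mathrm{curl}\,(e^{2\Phi}\bs\beta)=-8\pi\bs j,\qquad G_{ij}[\gamma]=8\pi\tau_{ij},\label{field}\\
\tau_{ij}=T_{ij}+\frac{\Phi_{,i}\Phi_{,j}+\beta_i\beta_j-\frac12\gamma_{ij}(|\nabla\Phi|^2+|\bs\beta|^2)}{4\pi}.\label{tau}
\end{gather}
Here $\bs j$ is the conserved current of Killing energy, and $T_{ij}$ is the matter stress projected orthogonally to $\partial_t$.
So $\tau_{ij}$ is the total stress of matter and field.
In vacuum, $e^{2\Phi}\bs\beta=\nabla\Psi$ for a twist potential $\Psi$.

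In geometric optics, a GW follows a null geodesic, and its polarization tensors are built from screen vectors that are parallel transported modulo the wave vector \cite{Isaacson}.
Let $\bs n$ be the $\gamma$-unit tangent of the spatial ray, $\sigma$ its $\gamma$-length, and $\bs e\perp\bs n$ a unit screen vector.
The known transport law \cite{Skrotskii,Brodutch} takes the form
\begin{align}
\frac{D\bs n}{\ud\sigma}&=\bs\kappa\equiv-2(\nabla\Phi)_\perp+2\bs n\times\bs\beta,\label{ray}\\
\frac{D\bs e}{\ud\sigma}&=-(\bs e\cdot\bs\kappa)\bs n-(\bs\beta\cdot\bs n)\,\bs n\times\bs e .\label{transport}
\end{align}
To verify it, use conformal invariance to replace Eq.~\eqref{metric} by $-(\ud t-A)^2+\hat g$, with $\hat g=e^{-4\Phi}\gamma$.
In this metric $u=\partial_t$ is a unit Killing vector.
It obeys $\nabla_Xu=\nabla_uX=\frac12B\times X$ for stationary $X\perp u$, where $B=\mathrm{curl}_{\hat g}A$ equals $2\bs\beta$ as a one-form.
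Transport along $u+\bs n$ therefore bends $\bs n$ at the rate $\bs n\times B$ and turns the screen at the rate $-\frac12B\cdot\bs n$.
Returning from $\hat g$ to $\gamma$ adds $-2(\nabla\Phi)_\perp$ to the bending and leaves the turning unchanged.

Now write $\gamma_{ij}=\delta_{ij}+k_{ij}$ and take components in the orthonormal frame $(\gamma^{-1/2})_i{}^j\partial_j$.
Relative to this frame, a $\gamma$-parallel vector rotates with the angular velocity
\begin{equation}\label{w}
w^i=-\tfrac12\epsilon^{ipq}\,\partial_pk_{qj}\,n^j+O(k\,\partial k).
\end{equation}
The components of $\bs n$ trace a curve on the unit sphere, and $\bs e$ is a tangent vector of the sphere along that curve.
By Eq.~\eqref{transport}, the tangential part of $\ud\bs e/\ud\sigma$ is $(\bs w\cdot\bs n-\bs\beta\cdot\bs n)\,\bs n\times\bs e$.

The tilt is the parallel transport of $\bs e$ along the short great-circle arc from $\bs n_{\rm in}$ to $\bs n_{\rm out}$.
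We define $\chi$ as the right-handed angle from the tilted vector to the actual outgoing one.
It involves only asymptotic data and is gauge invariant.
The Gauss--Bonnet theorem gives the exact expression
\begin{equation}\label{exact}
\chi=\Omega+\int(\bs w\cdot\bs n-\bs\beta\cdot\bs n)\,\ud\sigma ,
\end{equation}
where $\Omega$ is the signed area enclosed by the curve $\bs n(\sigma)$ and the arc.
Relative to the tilted basis, the amplitude of helicity $s=\pm2$ is multiplied by $e^{-is\chi}$.

\section{Gravitational lensing by a general stationary lens}
\label{sec-lens}

We first expand Eq.~\eqref{exact} for a weak lens.
The result is then applied to a static mass distribution and to a general vacuum exterior.

\subsection{The rotation at second order}

Let the incoming ray be asymptotic to the line $\bs b+z\bs e_z$.
Choose a transverse unit vector $\bs u$, and let $H$ be the half-plane that extends from this line in the direction $\bs u$.
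Its normal is $\bs N=\bs e_z\times\bs u$.
Measure lengths in the scale on which the field varies, and put $\bar r=(1+|\bs x|^2)^{1/2}$.
In a conical neighborhood of $H$, we assume
\begin{equation}\label{hyp}
\begin{gathered}
\Phi=-M/\bar r+O(\epsilon\bar r^{-2}),\qquad M=O(\epsilon),\\
\bs\beta=O(\epsilon\bar r^{-3}),\qquad k_{ij}=O(\epsilon^2\bar r^{-2}),
\end{gathered}
\end{equation}
with each derivative gaining a factor $1/\bar r$.
These are the orders produced by an isolated lens of density $O(\epsilon)$ and stress $O(\epsilon^2)$.
Nothing is assumed away from $H$, so the lens may contain a black hole.

The right side of Eq.~\eqref{ray} is $O(\epsilon\bar r^{-2})$, and on the incoming side its transverse part is $O(\epsilon\bar r^{-3})$.
For small $\epsilon$, Picard iteration from $z=-\infty$ therefore converges, and the ray depends smoothly on the fields.
The ray is displaced from the line by $O(\epsilon\bar r)$, which changes $\bs\kappa$ by the integrable amount $O(\epsilon^2\bar r^{-2})$.
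Hence $\bs n=\bs e_z+\bs\alpha(z)$, up to a term of total variation $O(\epsilon^2)$, where
\begin{equation}\label{alpha}
\bs\alpha(z)=2\int_{-\infty}^z(-\nabla_\perp\Phi+\bs e_z\times\bs\beta)\,\ud z' .
\end{equation}

The three terms of Eq.~\eqref{exact} can now be evaluated.
The closing arc is radial as seen from $\bs e_z$, so $\Omega=\frac12\int\bs\alpha\times\bs\alpha'\ud z+O(\epsilon^3)$.

Next, write $-\bs\beta=-e^{2\Phi}\bs\beta+(e^{2\Phi}-1)\bs\beta$.
By Stokes' theorem and Eq.~\eqref{field}, the first part integrates exactly to $8\pi I$.
Here $I$ is the energy current through a surface that is bounded by the true ray, extends to infinity and is oriented like $H$.
The second part gives $2\int\Phi\beta_z\ud z+O(\epsilon^3)$.

Finally, $\int\bs w\cdot\bs n\,\ud\sigma$ is, up to $O(\epsilon^3)$, the integral along the straight line of the one-form $W_j=-\frac12\epsilon^{zpq}\partial_pk_{qj}$.
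The linearized Einstein tensor in three dimensions is $G^{\rm lin}_{il}=\frac12\epsilon_{ipq}\epsilon_{lmj}\partial_p\partial_mk_{qj}$, so $(\mathrm{curl}\,W)_l=-G^{\rm lin}_{zl}$.
Since $W=O(\bar r^{-3})$, Stokes' theorem on $H$ has no contribution from infinity.
With Eq.~\eqref{field}, the integral becomes $-8\pi\int_H\tau_{zj}N^j\ud S+O(\epsilon^3)$.

Altogether,
\begin{equation}\label{main}
\boxed{\begin{aligned}
\chi={}&\frac12\int\bs\alpha\times\bs\alpha'\,\ud z+8\pi I+2\int\Phi\beta_z\,\ud z\\
&-8\pi\int_H\tau_{zj}N^j\,\ud S+O(\epsilon^3).
\end{aligned}}
\end{equation}
The first term is the Rytov--Vladimirskii area, and the second is the familiar gravitomagnetic rotation in the form of Amp\`ere's law.
The last integral is the force along the ray that is transmitted across $H$.
It is independent of the choice of $H$, because $\tau_{ij}$ is conserved.
Through it, the second-order metric is taken into account without being solved for.

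\subsection{A static mass distribution}

Suppose that the lens is static and the line misses its convex hull.
Then $H$ can be chosen to miss the hull as well, and Eq.~\eqref{main} is quadratic in the density $\rho$.
Consider two unit masses at $\bs y_1$ and $\bs y_2$.
Let $\bs R_A=\bs x-\bs y_A$, and let $\bs b_A$ be its transverse part when $\bs x$ is on the line.

Each mass contributes $\bs\alpha_A=-2(\bs b_A/b_A^2)[1+(z-z_A)/R_A]$.
One integration by parts gives the cross term of the area,
\begin{equation}
4\,\frac{\bs b_1\times\bs b_2}{b_1^2}\int\frac{z-z_1}{R_1R_2^3}\,\ud z .
\end{equation}
After an integration by parts in $z$, the cross term of the force integral is
\begin{equation}
-2\frac{\partial}{\partial z_2}\int_H\Big(\frac1{R_1}\nabla\frac1{R_2}-\frac1{R_2}\nabla\frac1{R_1}\Big)\cdot\bs N\,\ud S .
\end{equation}
The vector in parentheses equals $-\mathrm{curl}\,(\Lambda\,\bs R_1\times\bs R_2)$, with
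\begin{equation}
\Lambda=[R_1R_2(R_1R_2+\bs R_1\cdot\bs R_2)]^{-1}.
\end{equation}
This is the Maggi--Rubinowicz identity at zero wave number \cite{BornWolf}, valid off the segment that joins the masses.
Stokes' theorem then yields
\begin{gather}
\chi=\frac12\iint\rho(\bs y_1)\rho(\bs y_2)\,\mathcal K\,\ud^3y_1\ud^3y_2+O(\epsilon^3),\label{kernel}\\
\mathcal K=(\bs b_1\times\bs b_2)\int\Big[\frac{4(z-z_1)}{b_1^2R_1R_2^3}+2\frac{\partial\Lambda}{\partial z_2}\Big]\ud z .\nonumber
\end{gather}
So for such rays the rotation is fixed by the density alone, whatever stresses hold the lens up.

\subsection{Multipoles and uniqueness}

Now consider exact stationary, asymptotically flat vacuum exteriors of mass $M\ne0$, in center-of-mass coordinates with $r=|\bs x|$.
Two published facts are used.
First, to any finite order there are coordinates in which $\Phi$, $\Psi$ and $\gamma$ have differentiable expansions in $1/r$, with coefficients fixed by the Geroch--Hansen multipole moments.
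The moments of order $\ell$ first enter $\Phi$ and $\Psi$ at $r^{-\ell-1}$, as harmonic terms, and they first enter $\gamma$ at $r^{-\ell-2}$ \cite{SimonBeig}.
Second, two such exteriors with equal moments are isometric near infinity \cite{BeigSimon}.

Take two exteriors whose moments agree below some order $\ell\ge1$.
Their fields differ by
\begin{equation}
(\delta\Phi,\delta\Psi)=\frac{(Y_M,Y_J)}{r^{\ell+1}}+O(r^{-\ell-2})
\end{equation}
and $\delta k=O(r^{-\ell-2})$.
The spherical harmonics $Y_M$ and $Y_J$, of degree $\ell$, represent the differences of the mass and spin moments.
Let $(\theta,\phi)$ be polar angles about the incoming direction, with $\phi$ the azimuth of $\bs b$, and choose $\bs u=\bs b/b$.

With $\bs\beta=e^{-2\Phi}\nabla\Psi$, Eq.~\eqref{exact} is a smooth functional of $(\Phi,\Psi,k)$.
It has no term linear in $\Phi$ or $\Psi$, since $\int\ud\Psi=0$ along every ray.
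After lengths are rescaled by $b$, the quantities $\Phi$, $\Psi$, $k$, $(\delta\Phi,\delta\Psi)$ and $\delta k$ have the sizes $b^{-1}$, $b^{-2}$, $b^{-2}$, $b^{-\ell-1}$ and $b^{-\ell-2}$.
By Taylor's theorem, only two terms of $\delta\chi$ are larger than $O(b^{-\ell-3})$.
One is linear in $\delta k$, and the other is bilinear in the monopole and $(\delta\Phi,\delta\Psi)$.
The field equations give $G^{\rm lin}[\delta k]=8\pi\delta\tau+O(r^{-\ell-5})$.
Thus $\delta\chi$ is the cross term of Eq.~\eqref{main} between $-M/r$ and the harmonic terms.

For the monopole, $\bs\alpha_0(z)-\frac12\bs\alpha_0(\infty)=-2Mz\bs b/(rb^2)$.
The cross term of the area is $\int[\bs\alpha_0-\frac12\bs\alpha_0(\infty)]\times\delta\bs\alpha'\ud z$.
Adding the other terms of Eq.~\eqref{main}, one finds
\begin{align}
\delta\chi={}&\frac{4M}{b^2}\partial_\phi\!\int\frac zr\delta\Phi\,\ud z-\frac{4M}b\!\int\frac zr\partial_b\delta\Psi\,\ud z\nonumber\\
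&-2M\!\int\frac{z\,\delta\Psi}{r^3}\ud z-2M\!\int_b^\infty\!\frac{\ud b'}{b'}\partial_\phi\!\int\frac{z\,\delta\Phi}{r^3}\ud z .\label{cross}
\end{align}
The substitution $z=b\cot\theta$ reduces each integral to one of
\begin{equation}
\begin{aligned}
C[Y]&=\int_0^\pi Y\cos\theta\,\sin^{\ell-1}\theta\,\ud\theta,\\
\tilde C[Y]&=\int_0^\pi Y\cos\theta\,\sin^{\ell+1}\theta\,\ud\theta .
\end{aligned}
\end{equation}
Indeed, $b^{\ell+2}\delta\chi/M$ is the sum of $\partial_\phi\{4C-2\tilde C/(\ell+2)\}[Y_M]$ and $\{4\ell C-6\tilde C\}[Y_J]$.
The two integrals are related.
The Laplacian of the sphere maps $\cos\theta\sin^\ell\theta$ to $\ell^2\cos\theta\sin^{\ell-2}\theta-(\ell+1)(\ell+2)\cos\theta\sin^\ell\theta$.
Multiplying the eigenvalue equation of $Y$ by this function and integrating over $\sin\theta\,\ud\theta$ therefore gives $2(\ell+1)\tilde C=(\ell^2+\partial_\phi^2)C$.
Hence
\begin{equation}\label{multipole}
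\boxed{\begin{aligned}
\delta\chi=\frac{M}{b^{\ell+2}}\Big\{&\Big[4-\frac{\ell^2+\partial_\phi^2}{(\ell+1)(\ell+2)}\Big]\partial_\phi C[Y_M]\\
&+\frac{\ell^2+4\ell-3\partial_\phi^2}{\ell+1}\,C[Y_J]\Big\}
\end{aligned}}
\end{equation}
with a remainder $O(b^{-\ell-3})$.

A spherical lens has $\chi=0$ exactly, because each ray lies in a plane of reflection symmetry.
Comparing with it, a spin $\bs J$ has $Y_J=\bs J\cdot\hat{\bs x}$ and gives the known rotation $5\pi MJ_z/(4b^3)$ \cite{Ishihara}.
A mass quadrupole $Q_{ij}$ has $Y_M=-\frac32Q_{ij}\hat x^i\hat x^j$ and gives
\begin{equation}\label{quad}
\chi=-\frac{45\pi}{32}\,\frac{M\,Q_{ij}n^iN^j}{b^4}+O(b^{-5})
\end{equation}
for a static lens.
The area term alone would give $3\pi/2$ in place of $45\pi/32$.

Equation~\eqref{multipole} leads to the following statement.
\emph{If two stationary, asymptotically flat vacuum exteriors have the same mass $M\neq0$ and the same rotation $\chi(\bs n,\bs b)$ for all directions and all large $b$, they are isometric near infinity.
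In particular, an exterior of nonzero mass with no net rotation is Schwarzschild near infinity.}

To prove it, suppose that the moments first differ at order $\ell$.
The braces in Eq.~\eqref{multipole} must then vanish for every ray.
Reversing a ray along the same line sends $\theta\to\pi-\theta$ and $\phi\to-\phi$.
The mass term is even under this operation and the spin term is odd, so they vanish separately.
Each term is a rotation-equivariant linear map on the harmonics of degree $\ell$.
That space is irreducible, so each map is either zero or injective.
Apply them to $Y=\cos\theta\sin^{\ell-1}\theta\cos[(\ell-1)\phi]$.
Then $C[Y]$ is a positive multiple of $\cos[(\ell-1)\phi]$, and both operators containing $\partial_\phi^2$ act as positive numbers.
So the spin map is injective for $\ell\ge1$, and the mass map for $\ell\ge2$.
The mass dipoles vanish in center-of-mass coordinates.
Thus $Y_M=Y_J=0$, which is a contradiction.
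All moments agree, and the second fact above completes the proof.

\section{The measurement of the lensed wave}
\label{sec-mea}

We now drop geometric optics.
The lens is smooth and transparent, with unit size, density $O(\epsilon)$, stress $O(\epsilon^2)$ and internal velocities $v\lesssim\epsilon^{1/2}$.
Thus $\bs\beta=O(\epsilon v)$.
The $z$ axis passes through the source S, at $z=-D_{\rm LS}$, and the observer O, at $z=D_{\rm L}$.
We take
\begin{equation}\label{scaling}
\omega,\ D_{\rm L},\ D_{\rm LS}=O(1/\epsilon).
\end{equation}
This is the regime of wave-optics lensing: $M\omega$ is fixed and arbitrary, and the Einstein radius and the Fresnel length are comparable with the lens.
The contributing directions make angles $O(\epsilon)$ with the axis.
So the field is $e^{i\omega(z-t)}$ times an envelope with derivatives $O(1)$, at caustics as elsewhere.

The matter is assumed to respond as a nonrelativistic medium does at high frequency, with $\delta T_{\mu\nu}=O(\epsilon h)$ and $\delta T_{ij}=O(\epsilon^2h)$.
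We first reduce the tensor equation, then solve it, and finally form the strain.

\subsection{The equation for each helicity}

In the Lorenz gauge, the linearized Einstein equations read
\begin{multline}\label{lin}
\Box h_{\mu\nu}+2R_{\mu\alpha\nu\beta}h^{\alpha\beta}-2R_{\alpha(\mu}h_{\nu)}{}^\alpha\\
=-16\pi\,\delta\big(T_{\mu\nu}-\tfrac12g_{\mu\nu}T\big).
\end{multline}
Let $E_0=e^{-\Phi}\partial_t$, and let $E_i$ be the spatial frame of Sec.~\ref{sec-pro}, rescaled and lifted orthogonally to $E_0$.
Define $E_\pm=E_0\pm E_3$ and $m=(E_1+iE_2)/\sqrt2$.
The helicity amplitudes are $\psi_2=h(\bar m,\bar m)$ and $\psi_{-2}=h(m,m)$, and are taken to be $O(1)$.

Near the source, the residual gauge freedom is used to make $h$ traceless with $h(E_-,\cdot)=0$.
The Lorenz condition then makes all components other than $\psi_{\pm2}$ at most $O(\epsilon)$.

In this frame, $\Box$ is the scalar wave operator $\Box_0$ plus terms containing the connection.
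The largest of these is $2i\omega$ times the connection along $E_+$.
Up to $O(\eta)$, where $\eta=\epsilon^2+\epsilon v$, that connection is
\begin{equation}\label{conn}
\begin{gathered}
\nabla_{E_+}E_-=-\Phi_{,z}E_-,\qquad\nabla_{E_+}E_a=\Phi_{,a}E_-,\\
\nabla_{E_+}E_+=2\Phi_{,a}E_a+\Phi_{,z}E_+ .
\end{gathered}
\end{equation}
Every other connection, curvature or matter term in Eq.~\eqref{lin} is $O(\epsilon)$.
All these coefficients decay at least as $\bar r^{-2}$, so they are integrable along $z$.
A term of size $\delta$ in the equation therefore changes the envelope by $O(\delta/\omega)$.

It follows that the components other than $\psi_{\pm2}$ remain $O(\epsilon)$.
Moreover, Eq.~\eqref{conn} couples the components $h(E_-,\cdot)$ only to one another, so these remain $O(\eta)$.

Now project Eq.~\eqref{lin} on $\bar m\bar m$ or $mm$, and discard terms of size $O(\eta)$.
The large term \eqref{conn} brings in only $h(E_-,E_a)$ and can be discarded.
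In the remaining terms, only $\psi_{\pm2}$ need be kept.
They contribute in three ways.

First, the connection acts on them through $\mathcal A_\mu=g(\nabla_\mu E_1,E_2)$, which replaces $\partial_\mu$ by $\partial_\mu-is\mathcal A_\mu$.
At leading order,
\begin{equation}
\mathcal A_a=(\Phi_{,2},-\Phi_{,1}),\qquad\mathcal A(E_+)=\beta_z-w_z .
\end{equation}
Note that $\mathcal A_a$ is divergence free, and that terms quadratic in the connection are $O(\epsilon^2)$.

Second, the Riemann term gives $-2R_{1212}\psi_s=-2(\nabla_\perp^2\Phi)\psi_s$.

Third, $R_{ij}=4\pi\rho\,\delta_{ij}+O(\epsilon^2)$, so the Ricci term gives $-8\pi\rho\psi_s$.
The right side also gives $-8\pi\rho\psi_s$, and the two cancel.

None of these terms couples opposite helicities.
We obtain
\begin{gather}
(\Box_0+V_s)\psi_s=O(\eta),\label{reduced}\\
V_s=2is\,\nabla_\perp\Phi\times\nabla_\perp+2s\omega(\beta_z-w_z)-2\nabla_\perp^2\Phi .\nonumber
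\end{gather}
The operator $\Box_0$ has not been expanded.
It contains every correction that the GW shares with a scalar wave.

\subsection{The amplification factors}

Let $G_0$ be the outgoing Green function of $\Box_0$ at frequency $\omega$, normalized to $G_{\rm free}=e^{i\omega R}/R$ in flat space.
Let $G_s$ be that of $\Box_0+V_s$, and put $F_s=G_s/G_{\rm free}$.
So $F_0$ is the exact scalar amplification factor.
Since $V_s/\omega=O(\eta)$, first-order perturbation theory is enough:
\begin{equation}\label{dwba}
G_s-G_0=\frac1{4\pi}\int G_0({\rm O},\bs x)\,V_s\,G_0(\bs x,{\rm S})\,\ud^3x .
\end{equation}

The integral over $z$ is dominated by $|z|\ll1/\epsilon$.
Neither factor has focused there, so at leading order
\begin{equation}
G_0(\bs x,{\rm S})=\frac{e^{i\omega(D_{\rm LS}+z+b^2/2D_{\rm LS}-2\int_{\rm S}^z\Phi\,\ud z')}}{D_{\rm LS}},
\end{equation}
where $\bs b$ is the transverse part of $\bs x$.
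The other factor has the corresponding form.
Their product is independent of $z$, with the phase $\omega(D_{\rm L}+D_{\rm LS}+T)$, where
\begin{equation}
T=\frac{b^2}{2D}-U,\quad U=2\!\int_{\rm S}^{\rm O}\!\Phi\,\ud z,\quad D=\frac{D_{\rm L}D_{\rm LS}}{D_{\rm L}+D_{\rm LS}} .
\end{equation}
The gradient in $V_s$ brings down $i\omega[\bs b/D_{\rm LS}+\bs\alpha(z)]$.
At this order $\nabla_\perp\Phi\times\bs\alpha=\frac12\bs\alpha\times\bs\alpha'$.
Therefore Eq.~\eqref{exact} gives
\begin{equation}
\int V_s\,\ud z\to-2s\omega\chi(\bs b)-8\pi\Sigma(\bs b)+\frac{s\omega}{D_{\rm LS}}\,\bs b\times\nabla U,
\end{equation}
with $\Sigma=\int\rho\,\ud z$.
The last term does not contribute, because $e^{i\omega T}\bs b\times\nabla U=(i/\omega)\partial_\phi e^{i\omega T}$.
Thus
\begin{equation}\label{Fs}
\boxed{F_s=F_0-\frac{\omega}{2\pi D}\int\ud^2b\;e^{i\omega T}\Big[s\chi+\frac{4\pi\Sigma}{\omega}\Big]}
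\end{equation}
up to $O(\epsilon\eta)$.
For a static lens the remainder is $O(\epsilon^3)$.
Any transfer between the helicities is contained in this remainder.

So the rotation \eqref{main} acts as a phase screen of opposite sign for the two helicities.
The density term is the same for both, and it can be checked in the Born limit.
There the helicity-preserving amplitude is the scalar one times $\cos^4(\theta/2)\simeq1-q^2/2\omega^2$, with $\theta$ the scattering angle and $q$ the momentum transfer \cite{Peters}.
This replaces $\omega U$ by $\omega U+\nabla^2U/2\omega=\omega U+4\pi\Sigma/\omega$, in agreement with Eq.~\eqref{Fs}.

\subsection{The strain}

Consider a free plane wave whose direction $\bs n$ has the transverse part $\bs p$.
In the gauge $h(E_-,\cdot)=0$, its polarization vector is $m+cE_-$, with $c=\bs m\cdot\bs p/(1+n_z)$.
Subtracting $c(1,\bs n)$ leaves the spatial vector
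\begin{equation}
\bs m(\bs p)=\bs m-\frac{\bs m\cdot\bs p}{1+n_z}(\bs e_z+\bs n),
\end{equation}
which is $\bs m$ tilted along the great circle from $\bs e_z$ to $\bs n$.
So $\psi_s$ is the helicity amplitude in the tilted basis.

For a detector tensor $D^{jk}$, the antenna pattern function of positive helicity is $\mathcal F_2=D^{jk}m_j(\bs p)m_k(\bs p)$, and $\mathcal F_{-2}$ is its complex conjugate.
Through second order,
\begin{multline}\label{apf}
\mathcal F_2(\bs p)=(1-\tfrac12p^2)D_{mm}-2(\bs m\cdot\bs p)D_{mz}\\
+(\bs m\cdot\bs p)^2(D_{zz}-D_{m\bar m}).
\end{multline}
Let the source emit $A_s(\bs p)e^{i\omega R}/R$ in the same basis.
On each plane-wave component, the emission direction is produced by the transverse gradient $i\nabla_{\rm S}/\omega$, and the arrival direction by $-i\nabla_{\rm O}/\omega$.
The strain is therefore
\begin{equation}\label{strain}
\boxed{h=\sum_{s=\pm2}\mathcal F_s\Big(\frac{-i\nabla_{\rm O}}{\omega}\Big)A_s\Big(\frac{i\nabla_{\rm S}}{\omega}\Big)G_s({\rm O},{\rm S})}
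\end{equation}
with the accuracy of Eq.~\eqref{Fs}.
Each operator is $O(\epsilon)$, so $\mathcal F_s$ and $A_s$ are needed only through second order, and their derivative terms need act only on $G_0$.
The terms with $D_{mz}$ and $D_{zz}-D_{m\bar m}$ are the apparent vector and scalar polarizations.
They are thus derivatives of the scalar wave, and they are finite at caustics.

At high frequency, away from caustics, each image $j$ contributes its scalar amplitude times
\begin{equation}\label{go}
\sum_{s=\pm2}\mathcal F_s(\bs p_j')\,A_s(\bs p_j)\,e^{-is\chi(\bs b_j)},
\end{equation}
where $\bs p_j$ and $\bs p_j'$ are its initial and final directions.
These are antiparallel at leading order, so passing through $\bs e_z$ in the choice of basis adds no area at $O(\epsilon^2)$.
For $\chi=0$, the first-order terms of Eq.~\eqref{go} have the structure of the two-ray relation of Ref.~\cite{Hou}.
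In the notation used there, Eq.~\eqref{apf} gives $F^+=\bar F^+-p_1\bar F^x+p_2\bar F^y+O(p^2)$.
The single-ray patterns printed in that paper have half of this correction; the other half comes from the $h_{0j}$ term of its Riemann tensor.

\section{Discussion and conclusion}
\label{sec-dc}

For a galaxy with a deflection of about one arcsecond, the tilt is of order $5\times10^{-6}$.
The static part of $\chi$ is then at most of order $10^{-11}$, and the current term at most of order $10^{-8}$ for $v\sim10^{-3}$.
Both remain far below present sensitivity.
The conclusion of Ref.~\cite{Hou} that the effect can be ignored therefore extends to nonspherical lenses, to diffraction and to caustics, with the neglected terms now known.

The net rotation nevertheless carries information that the standard diffraction integral does not.
Reflecting a static lens in the lens plane leaves $\Sigma$ and $T$ unchanged, but reverses $\chi$.
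By Eq.~\eqref{Fs}, it also reverses
\begin{equation}
F_2-F_{-2}=-\frac{2\omega}{\pi D}\int\chi\,e^{i\omega T}\ud^2b .
\end{equation}
The ratio $F_2/F_{-2}$ is in general not a pure phase, so a static lens can give a linearly polarized GW some circular polarization.
For rays through matter, $\chi$ also depends on the internal stresses, which do not enter the leading deflection.

The results have different standing.
Equations~\eqref{main}, \eqref{kernel} and \eqref{multipole} and the uniqueness statement concern the exact transport equations, and their remainders are controlled as shown above.
Equations~\eqref{Fs} and \eqref{strain} are asymptotic expansions obtained by power counting under the stated matter response, and we have not bounded their remainders in a norm.
They do not cover horizons or large-angle scattering.
Time-dependent lenses, such as orbiting binaries, lie outside the whole analysis.

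\appendix

\section{Check in the Kerr spacetime}
\label{sec-app}

This Appendix computes $\chi$ for a Kerr lens without using Eq.~\eqref{main}.
Let $\bs a=\bs J/M$, and consider a ray of unit energy with $\bs L=\bs b\times\bs n$.
The Killing--Yano tensor provides a parallel transported screen vector \cite{Walker}, which at both ends of the ray equals $\bs K=(\bs L-\bs a)_\perp$.
So $\chi$ is the net rotation of $\bs K$.

Both $K=|\bs K|$ and $\lambda=\bs a\cdot\bs L$ are conserved.
The scattering map of $(\bs n,\bs L)$ is generated by the radial action
\begin{equation}
\mathcal N=2\int\frac{\sqrt{(r^2+a^2-\lambda)^2-\Delta K^2}}{\Delta}\,\ud r,
\end{equation}
with $\Delta=r^2-2Mr+a^2$ and the value at $M=0$ subtracted.
Expand in $M$, taking finite parts at the turning point.
Up to a constant,
\begin{multline}
\mathcal N=-2M\ln(K^2+4\lambda)+\pi M^2\Big[\frac{15}{4K}-\frac{35\lambda}{4K^3}\\
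+\frac{945\lambda^2-35a^2K^2}{32K^5}+O(a^3)\Big]+O(M^3).
\end{multline}

The map is the composition of the commuting flows of $\lambda$ and $K$, for the times $-\partial_\lambda\mathcal N$ and $-\partial_K\mathcal N$.
The first flow is a rigid rotation about $\bs a$, which turns $\bs K$ about $\bs n$ at the rate $\bs a\cdot\bs n$.
The second flow is
\begin{equation}
K\dot{\bs n}=\bs K\times\bs n,\qquad K\dot{\bs L}=-\bs a\times[\bs L+(\bs a\cdot\bs n)\bs n],
\end{equation}
which turns $\bs K$ at the rate $-2\bs a\cdot\bs n/K$.
The combined rate is $(\bs a\cdot\bs n)(2K^{-1}\partial_K-\partial_\lambda)\mathcal N$, and it vanishes at first order in $M$.
The area between the path of $\bs n$ under the combined flow and its chord is $O(M^3)$.
Using $K^2=b^2-2\lambda+O(a^2)$ and $\lambda=-b\,\bs a\cdot\bs N$, one obtains
\begin{equation}\label{kerr}
\chi=\pi M^2(\bs a\cdot\bs n)\Big[\frac5{4b^3}+\frac{45}{16}\frac{\bs a\cdot\bs N}{b^4}+O(a^2)\Big]+O(M^3).
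\end{equation}

The first term is the spin term of Eq.~\eqref{multipole}.
The second has two sources in Eq.~\eqref{main}.
The Kerr quadrupole, the trace-free part of $-Ma_ia_j$, supplies $45\pi/32$ by Eq.~\eqref{quad}.
The term quadratic in $\Psi=\bs J\cdot\bs x/r^3$ equals the term quadratic in a static mass dipole $M\bs a$.
This is because the two deflections differ by a right angle, which preserves areas, and the two stresses coincide.
A point mass displaced by $\bs a$ has that dipole, has the quadrupole $+Ma_ia_j$, and produces no rotation.
So the dipole term supplies another $45\pi/32$.
The sum is $45\pi/16$, as in Eq.~\eqref{kerr}.
Without the force term of Eq.~\eqref{main}, it would have been $3\pi$.

\begin{thebibliography}{99}
\bibitem{Takahashi} T.~T. Nakamura and S.~Deguchi, Prog. Theor. Phys. Suppl. \textbf{133}, 137 (1999); R.~Takahashi and T.~Nakamura, Astrophys. J. \textbf{595}, 1039 (2003).
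\bibitem{Hou} S.~Hou, X.-L. Fan, and Z.-H. Zhu, arXiv:1907.07486.
\bibitem{Skrotskii} G.~V. Skrotskii, Sov. Phys. Dokl. \textbf{2}, 226 (1957); J.~Plebanski, Phys. Rev. \textbf{118}, 1396 (1960).
\bibitem{Brodutch} A.~Brodutch, T.~F. Demarie, and D.~R. Terno, arXiv:1108.0973.
\bibitem{Kopeikin} S.~Kopeikin and B.~Mashhoon, Phys. Rev. D \textbf{65}, 064025 (2002).
\bibitem{Sereno} M.~Sereno, arXiv:astro-ph/0401295; arXiv:astro-ph/0410015.
\bibitem{Dyer} C.~C. Dyer and E.~G. Shaver, Astrophys. J. \textbf{390}, L5 (1992); V.~Faraoni, arXiv:astro-ph/9211012.
\bibitem{Ishihara} H.~Ishihara, M.~Takahashi, and A.~Tomimatsu, Phys. Rev. D \textbf{38}, 472 (1988).
\bibitem{Jeong} K.~Jeong, J.-W. Kim, and S.~Lee, arXiv:2608.10871.
\bibitem{LiKerr} Z.~Li, J.~Qiao, W.~Zhao, and X.~Er, arXiv:2204.10512.
\bibitem{Quadrupole} \emph{On gravitational lensing by quadrupole potentials}, arXiv:astro-ph/0503366.
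\bibitem{Lewis} A.~Lewis, A.~Hall, and A.~Challinor, arXiv:1706.02673.
\bibitem{Rytov} S.~M. Rytov, Dokl. Akad. Nauk SSSR \textbf{18}, 263 (1938); V.~V. Vladimirskii, \emph{ibid.} \textbf{31}, 222 (1941).
\bibitem{Cusin} G.~Cusin and M.~Lagos, arXiv:1910.13326; C.~Dalang, G.~Cusin, and M.~Lagos, arXiv:2104.10119.
\bibitem{LiHouZhao} Z.~Li, S.~Hou, and W.~Zhao, arXiv:2607.24091.
\bibitem{SpinHall} L.~Andersson, J.~Joudioux, M.~A. Oancea, and A.~Raj, Phys. Rev. D \textbf{103}, 044053 (2021).
\bibitem{Peters} P.~C. Peters, Phys. Rev. D \textbf{13}, 775 (1976); S.~R. Dolan, Phys. Rev. D \textbf{77}, 044004 (2008).
\bibitem{BH} \emph{Gravitational Lensing of Gravitational Waves: Spin-wave Optics through Black Hole Scattering}, arXiv:2512.23933; J.~S. Santos and L.~Vujeva, arXiv:2610.18958.
\bibitem{Falkowski} A.~Falkowski and N.~Feci, arXiv:2612.05570.
\bibitem{Scalar} E.~Bruy\`ere and C.~Pitrou, arXiv:2601.10239; E.~Bruy\`ere, G.~Cusin, and C.~Pitrou, arXiv:2607.24723; G.~Braga and R.~Jimenez, arXiv:2611.05152.
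\bibitem{Geroch} R.~Geroch, J. Math. Phys. \textbf{12}, 918 (1971); L.~Andersson, R.~Beig, and B.~G. Schmidt, Commun. Pure Appl. Math. \textbf{63}, 559 (2010).
\bibitem{Isaacson} R.~A. Isaacson, Phys. Rev. \textbf{166}, 1263 (1968).
\bibitem{BornWolf} M.~Born and E.~Wolf, \emph{Principles of Optics}, 7th ed. (Cambridge University Press, 1999), Sec.~8.9.
\bibitem{SimonBeig} W.~Simon and R.~Beig, J. Math. Phys. \textbf{24}, 1163 (1983); reviewed in R.~Beig and B.~G. Schmidt, arXiv:gr-qc/0005047.
\bibitem{BeigSimon} R.~Beig and W.~Simon, Proc. R. Soc. Lond. A \textbf{376}, 333 (1981); P.~Kundu, J. Math. Phys. \textbf{22}, 2006 (1981).
\bibitem{Walker} M.~Walker and R.~Penrose, Commun. Math. Phys. \textbf{18}, 265 (1970); R.~Penrose, Ann. N.Y. Acad. Sci. \textbf{224}, 125 (1973).
\end{thebibliography}

\end{document}
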